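\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\e{\epsilon}
\def\G{\Gamma}
\def\Prob{\operatorname{Prob}}
\def\E{\mathbb{E}}
\def\Ent{\mathrm{H}}

\title{Sharp Tail Bounds and Converse Theorems for Sparse Matrices and Expander Graphs, With Application to Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n\times N$ random matrices with $d$ nonzeros per column, placed uniformly at random. Bah and Tanner gave an upper bound on the probability that $s$ columns of such a matrix have few neighbors. We determine this probability up to absolute constant factors, for all values of the parameters. The resulting phase transition for lossless expansion has a closed form. We prove that it is sharp as $d\to\infty$, and that for fixed $d$ its error is exponentially small in $d$. We then show that no other construction does better by more than a constant factor. For small $\e$ and $k\ge\log(1/\e)$, the least number of rows of a real matrix with the $\ell_1$ restricted isometry property of order $k$ and constant $\e$ is of order $\min\{N,\e^{-2}k\log(eN/k)\}$. The same argument gives the optimal degree of lossless expanders and the optimal space of one-probe membership schemes, up to constant factors.
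\end{abstract}

\section{Introduction}

A matrix with few nonzeros per column is cheap to store and to apply. It is a good measurement matrix for compressed sensing when its support is an expander graph \cite{BGIKS,JXHC}. We identify an $n\times N$ matrix $A$ with the bipartite graph of its nonzeros. For a set $S$ of columns, the \emph{set of neighbors} $\G(S)$ consists of the rows in which some column of $S$ is nonzero.

\begin{definition}
A matrix with $d$ nonzeros in each column is a lossless $(k,d,\e)$-expander if $|\G(S)|\ge(1-\e)d|S|$ whenever $|S|\le k$.
\end{definition}

A random choice gives such expanders with $d=O(\e^{-1}\log(eN/k))$ and $n=O(\e^{-2}k\log(eN/k))$; see \cite{BGIKS,BMRV,CRVW}. To make this quantitative, Bah and Tanner \cite[Theorem 1.6]{BT13} bounded the lower tail of $|\G(S)|$ by a dyadic splitting of $S$, and they refined the bound in \cite{BT18}. These results are one-sided. They do not say how small the tail really is, where a random matrix really stops being an expander, or whether another matrix could do better.

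We address the three questions in Theorems \ref{thm:tail}, \ref{thm:phase} and \ref{thm:all}. Section \ref{sec:main} states the results on random matrices, and Section \ref{sec:ric} states the converse for all matrices. Logarithms are natural and $\Ent(p)=-p\log p-(1-p)\log(1-p)$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

\subsection{Main results}\label{sec:main}

\begin{definition}\label{def:model}
A \emph{random sparse matrix} is an $n\times N$ matrix whose column supports are independent, uniformly random $d$-subsets of $[n]$. We write $A_s$ for the set of neighbors of $s\geq1$ fixed columns.
\end{definition}

The values of the nonzeros play no role, so this covers both the signed and the unsigned ensembles of \cite{BT13}. We compare the matrix with one that has only $m\le n$ rows, for which $|A_s|$ has mean
\[
\mu(m)=m\left[1-(1-d/m)^s\right].
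\]

\begin{theorem}\label{thm:tail}
For all integers $d\le a\le m\le n$,
\begin{equation}\label{eq:Phi}
\Prob(|A_s|\le a)\le\Phi(m):=\frac{\binom na}{\binom ma}\left[\frac{\binom md}{\binom nd}\right]^s .
\end{equation}
If $a\le\mu(n)=\E|A_s|$, then $m$ can be chosen with $|\mu(m)-a|\le1/2$. For such an $m$ put
\[
\theta=\frac{n-m}{n-a+1},\qquad \sigma^2=\big(m-\mu(m)\big)\big(\mu(m)-\mu(m-1)\big),
\]
with $\sigma=0$ if $m=d$. Then
\begin{equation}\label{eq:twosided}
\frac{c\,\Phi(m)}{1+\theta\sigma}\le\Prob(|A_s|\le a)\le\frac{C\,\Phi(m)}{1+\theta\sigma}.
\end{equation}
Moreover, $\Prob(|A_s|\le a)=(1+o(1))\,\Phi(m)/(\sqrt{2\pi}\,\theta\sigma)$ as $\theta\sigma\to\infty$, uniformly in all parameters.
\end{theorem}

For $0<\e<1/2$ let $\xi$ be the positive root of $1-e^{-\xi}=(1-\e)\xi$. It increases with $\e$ and satisfies $e^\xi<5$. For $0<\lambda<\xi$ put $\alpha=(1-\e)\lambda$ and
\begin{align}
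I(\lambda,\e)&=\log\frac\xi\lambda-\int_0^{1-\e}\log\frac{1/\lambda-v}{1/\xi-v}\,dv
=\e\log\frac\xi\lambda+e^{-\xi}+\frac{1-\alpha}{\lambda}\log(1-\alpha),\label{eq:I}\\
\kappa(\lambda,\e)&=-\lambda\frac{\partial I}{\partial\lambda}=1-\int_0^{1-\e}\frac{dv}{1-\lambda v}.\label{eq:kappa}
\end{align}
Both functions are positive and decrease to zero as $\lambda$ increases to $\xi$.

\begin{corollary}\label{cor:rate}
If $ds/n<\xi$, then
\[
\Prob\big(|A_s|\le(1-\e)ds\big)\le5\exp\big[-ds\,I(ds/n,\e)\big].
\]
If $s\to\infty$ and $ds/n\to\lambda\in(0,\xi)$, this probability equals $\exp[-ds(I(\lambda,\e)+o(1))]$.
\end{corollary}

A union bound turns Corollary \ref{cor:rate} into a sufficient condition for expansion. The next theorem shows that almost nothing is lost in that step.

\begin{theorem}\label{thm:phase}
Fix $0<\e<1/2$ and $0<\lambda<\xi$. Let $k\to\infty$, with $d$ fixed or varying, so that
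\[
\frac{dk}{n}\to\lambda,\qquad \frac{N}{dk}\,\Ent\!\left(\frac kN\right)\to R .
\]
The following hold for a random sparse matrix with probability tending to one.
\begin{enumerate}
\item[(a)] If $R<I(\lambda,\e)$ and $\liminf d\,\kappa(\lambda,\e)(1-k/N)>1$, the matrix is a lossless $(k,d,\e)$-expander.
\item[(b)] If $R\ge I(\lambda,\e)$ and $\gamma>0$ is fixed, some set $S$ of $k$ columns has
\[
|\G(S)|\le\big(1-\e+C_1e^{-c_1d}+\gamma\big)dk,
\]
where $c_1,C_1>0$ depend only on $\e$ and $\lambda$.
\end{enumerate}
In particular, if $d\to\infty$, the probability of being a lossless $(k,d,\e)$-expander tends to one when $R<I(\lambda,\e)$ and to zero when $R>I(\lambda,\e)$.
\end{theorem}

In the proportional growth regime of \cite{BT13}, where $d$ is fixed, $k/n\to\rho$ and $n/N\to\delta$, the curve $R=I$ reads
\begin{equation}\label{eq:curve}
\Ent(\delta\rho)=d\,\delta\rho\,I(d\rho,\e).
\end{equation}

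\subsection{$\mathrm{RIC}_1$ and a converse for all matrices}\label{sec:ric}

\begin{definition}
A real matrix $A$ has RIP-1 of order $k$ and constant $\e$ if $(1-\e)\|x\|_1\le\|Ax\|_1\le\|x\|_1$ for all $k$-sparse $x$.
\end{definition}

If $A$ is a binary lossless $(k,d,\e)$-expander, then $A/d$ has RIP-1 with constant $2\e$ \cite{BGIKS}.

\begin{theorem}\label{thm:all}
Let $0<\e\le10^{-3}$ and $\log(1/\e)\le k\le N$.
\begin{enumerate}
\item[(a)] Every real $n\times N$ matrix with RIP-1 of order $k$ and constant $\e$ satisfies
\begin{equation}\label{eq:rows}
n\ge c\,\min\left\{N,\ \frac{k\log(eN/k)}{\e^2}\right\}.
\end{equation}
\item[(b)] Every lossless $(k,d,\e)$-expander with $n<N$ satisfies
\begin{equation}\label{eq:degree}
\log\frac{eN}{k}\le C\,\e d\,\log(2+\Lambda),\qquad\text{where }\Lambda=\frac{\e n}{kd}.
\end{equation}
\end{enumerate}
\end{theorem}

The identity matrix and the random construction attain the two terms of \eqref{eq:rows} up to constants. Thus part (a) determines the optimal number of rows.

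Section \ref{sec:disc} compares these results with earlier work and proves the key lemmas. Section \ref{sec:apps} gives two applications, and Section \ref{sec:proofs} proves the main results. The Appendix evaluates the dyadic bound of \cite{BT13}.

\section{Discussion and derivation of the main results}\label{sec:disc}

\subsection{Discussion of the main results}

\subsubsection{The tail bound}
The Appendix shows that the dyadic sum in \cite[Theorem 1.6]{BT13} telescopes to the Stirling approximation of $\log\Phi$. For fixed $d$ in the proportional regime, the bound of \cite{BT13} therefore exceeds the true probability by a factor $(5d)^{3s}e^{o(s)}$. The refined dyadic bound stated in \cite[Lemma 4.1]{BT18} has the correct exponential rate, and exceeds the truth by a factor $e^{\Theta(\log^2s)}$. By \eqref{eq:twosided}, our estimate cannot be improved by more than a constant factor in any regime.

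For $d=1$ the problem is classical occupancy. There the rate is due to Kamath, Motwani, Palem and Spirakis \cite{KMPS}, and refined asymptotics are in \cite{DZW}. Our proof treats the number of rows as a parameter, as in the capture--recapture likelihood of Darroch \cite{Darroch}. It also uses the real-rootedness theorem of Vatutin and Mikhailov \cite{VM}.

\subsubsection{The phase transition}
Part (a) of Theorem \ref{thm:phase} is the usual union bound with the exact rate. The new content is part (b). Its proof combines a second moment estimate with concentration, a strategy due to Frieze \cite{Frieze}. For fixed $d$ a window of width $C_1e^{-c_1d}$ in $\e$ remains, and we do not claim that \eqref{eq:curve} is then the exact transition.

\subsubsection{The converse for all matrices}
The closest lower bounds that we know of are the following.
\begin{itemize}
\item For fixed small $\e$, RIP-1 requires $n=\Omega(k\log(N/k))$, and Nachin proved $d\log(n/(dk))=\Omega(\log(N/k))$; see \cite{IR}. Related bounds for dispersers and extractors are in \cite{RT}.
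\item Nelson, Nguyen and Woodruff \cite{NNW} proved $n=\Omega(k/\e^2+k\log(\e N/k)/\e)$, for $N$ large compared with $k/\e^2$. Their bound holds for all matrices that allow $\ell_1/\ell_1$ recovery with factor $1+O(\e)$, a class that includes lossless expanders.
\item Buhrman, Miltersen, Radhakrishnan and Venkatesh \cite{BMRV} proved $n=\Omega(k\log N/(\e\log(1/\e)))$ for one-probe membership schemes, which lossless expanders also provide.
\end{itemize}
Theorem \ref{thm:all} obtains the full product of $\e^{-2}$ and $k\log(eN/k)$. It does not address recovery matrices that lack RIP-1.

The bound \eqref{eq:degree} is optimal up to the constant when $\Lambda\ge e^2$ and $\e d\ge1$. Indeed, the classical tail estimate $(eds/(\e n))^{\e ds}$ and a union bound then give an expander as soon as $1+\log(eN/k)\le\e d\log(\Lambda/e)$.

If $n\le K\e^{-2}k\log(eN/k)$, then $y=\log(eN/k)/(\e d)$ satisfies $y\le C\log(2+Ky)$ by \eqref{eq:degree}. Hence $d=\Omega_K(\e^{-1}\log(eN/k))$. This rules out the reduction of the degree by a factor $\log k$ asserted in \cite[Theorem 3.1]{BT18}. For fixed small $\e$, Nachin's bound already does so.

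The hypothesis $k\ge\log(1/\e)$ is necessary up to a constant. Following Kautz and Singleton \cite{KS}, take as columns the graphs of all polynomials of degree at most two over a field of size $q\in[k/\e,2k/\e]$. Two columns share at most two rows, so this is a lossless $(k,q,\e)$-expander with $N=q^3$ and $n=q^2\le4k^2/\e^2$. It violates \eqref{eq:rows} when $k=o(\log(1/\e))$.

\subsection{Key lemmas for the tail bound}

Write $P_m(u)$ for the probability that $|A_s|=u$ when the matrix has $m$ rows.

\begin{lemma}\label{lem:change}
For $d\le a\le m\le n$,
\[
\Prob(|A_s|\le a)=\Phi(m)\sum_{j\ge0}r_jP_m(a-j),\qquad r_j=\prod_{i=1}^j\frac{m-a+i}{n-a+i}.
\]
\end{lemma}

\begin{IEEEproof}
We have $P_m(u)=\binom mu c_u/\binom md^s$, where $c_u$ counts the $s$-tuples of $d$-subsets of $[u]$ whose union is $[u]$. Since $c_u$ does not depend on $m$, it follows that $P_n(a-j)=\Phi(m)r_jP_m(a-j)$.
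\end{IEEEproof}

\begin{lemma}\label{lem:local}
Let $m\ge d$, let $\sigma$ be given by the formula in Theorem \ref{thm:tail}, and let $\phi$ be the standard normal density. If $\sigma>0$, then for all integers $u$
\begin{equation}\label{eq:llt}
\left|\sigma P_m(u)-\phi\big((u-\mu(m))/\sigma\big)\right|\le C/\sigma .
\end{equation}
If $a$ is an integer with $|a-\mu(m)|\le1/2$, then $P_m(a)\ge2^{-6\sigma^2-1}$.
\end{lemma}

\begin{IEEEproof}
The number $V=m-|A_s|$ of empty rows satisfies $\E\binom Vr=\binom mr\big[\binom{m-r}d/\binom md\big]^s$. The cases $r=1,2$ show that $|A_s|$ has mean $\mu(m)$ and variance $\sigma^2$. The formula also shows that $z^m\,\E(1+1/z)^V$ is a constant multiple of $(z^d\partial_z^d)^s(1+z)^m$, which has only real zeros by Rolle's theorem. Hence the generating function of $V$ has only real zeros, and $|A_s|$ is distributed as a sum of independent Bernoulli variables \cite{VM}. Inequality \eqref{eq:llt} is Platonov's local limit theorem, which holds for every such sum; see \cite{Pitman}.

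For the last claim, complement the Bernoulli variables whose parameters exceed $1/2$. The event $|A_s|=a$ becomes $Y-Y'=j$ for an integer $j$, where $Y$ and $Y'$ are independent sums of Bernoulli variables with parameters at most $1/2$. Here $\E Y+\E Y'\le2\sigma^2$ and $|\E Y-\E Y'-j|\le1/2$. By symmetry assume $j\ge0$. Since $1-p\ge4^{-p}$ on $[0,1/2]$,
\[
\Prob(Y=j,\ Y'=0)\ge4^{-2\sigma^2}e_j,
\]
where $e_j$ is the $j$th elementary symmetric function of the parameters of $Y$. If $j\ge1$ then $\E Y\ge j/2$, so $j!\,e_j\ge\prod_{i=0}^{j-1}(\E Y-i/2)\ge j!\,2^{-j}$. Finally $e_0=1$ and $j\le2\sigma^2+1/2$.
\end{IEEEproof}

\subsection{Key lemmas for the converse}

Weighted sets let us treat expanders and real matrices together. Let $\omega>0$ and let $\Omega$ be a finite subset of $[n]\times\{0,1,2,\dots\}$. Give $z=(i,l)$ the weight $w_z=\omega2^{-l}$, and put $w(U)=\sum_{z\in U}w_z$.

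\begin{definition}
Sets $B_1,\dots,B_N\subset\Omega$ form a \emph{$(k,\e)$-lossless family} if $1/3\le w(B_j)\le1$ for all $j$, and
\begin{equation}\label{eq:deficit}
\sum_{j\in S}w(B_j)-w\Big(\bigcup_{j\in S}B_j\Big)\le\e|S|\qquad\text{whenever }|S|\le k .
\end{equation}
\end{definition}

A lossless $(k,d,\e)$-expander is such a family, with $\Omega=[n]\times\{0\}$ and $\omega=1/d$. The next lemma adds a rounding step to an argument of Indyk and Razenshteyn \cite{IR}.

\begin{lemma}\label{lem:round}
An $n\times N$ matrix with RIP-1 of order $k$ and constant $\e\le1/3$ gives a $(k,2\e)$-lossless family with $\omega=1$.
\end{lemma}

\begin{IEEEproof}
Put $(i,l)$ in $B_j$ when $2^{-l}\le|A_{ij}|<2^{1-l}$. The columns have $\ell_1$ norms in $[1-\e,1]$, so $1/3\le w(B_j)\le1$. Let $|S|\le k$, and let $a_i$ be row $i$ restricted to $S$. Applying RIP-1 to a vector of random signs on $S$ gives
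\[
(1-\e)|S|\le\sum_i\|a_i\|_2\le\sum_i\sqrt{\|a_i\|_1\|a_i\|_\infty}\le\frac12\sum_i\big(\|a_i\|_1+\|a_i\|_\infty\big).
\]
As $\sum_i\|a_i\|_1\le|S|$, we get $\sum_i(\|a_i\|_1-\|a_i\|_\infty)\le2\e|S|$. Row $i$ contributes to the left side of \eqref{eq:deficit} at most the total rounded weight of the entries of $a_i$ other than a largest one. This is at most $\|a_i\|_1-\|a_i\|_\infty$.
\end{IEEEproof}

For $\beta>0$ and sets $U_1,\dots,U_M\subset\Omega$, define
\[
\mathcal E=\frac1{M^2}\sum_{j\ne j'}\left(e^{\beta w(U_j\cap U_{j'})}-1\right),
\]
where the sum is over ordered pairs. We bound $\mathcal E$ from above using expansion, and from below using the number of rows. The upper bound starts from an observation in \cite{BMRV}: few columns can have much of their support inside the neighbors of a small set. We combine it with a stopping argument.

\begin{lemma}\label{lem:upper}
Let $B_1,\dots,B_N$ be a $(k,\e)$-lossless family with $k\ge2$ and $\e\le1/24$. Let $\beta\ge1/\e$ and $g=9\e\beta/k$, and suppose $N\ge4ke^{4\e\beta}$. Then, after relabeling, there are $M\ge N/2$ sets $U_j\subset B_j$ with $w(U_j)\ge1/4$ and
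\[
\mathcal E\le2(e^g-1).
\]
\end{lemma}

\begin{IEEEproof}
Call an index $j$ \emph{exposed} if every $U\subset B_j$ with $w(U)\ge1/4$ satisfies
\begin{equation}\label{eq:exposed}
\frac1N\sum_{j'\ne j}\left(e^{\beta w(U\cap B_{j'})}-1\right)\ge e^g-1 .
\end{equation}
Let $h=\lfloor k/2\rfloor\ge k/3$, and draw $y_1,\dots,y_h$ independently and uniformly from $[N]$. Let $W_i(j)$ be the weight of the part of $B_j$ covered by the sets $B_{y_l}$ with $l\le i$ and $y_l\ne j$.

In every outcome, at most $k$ indices $j$ have $W_h(j)>2\e$. Otherwise $h$ of them lie outside $\{y_1,\dots,y_h\}$. Adding these to $\{y_1,\dots,y_h\}$ gives a set of size at most $2h\le k$ for which the left side of \eqref{eq:deficit} exceeds $2\e h$, a contradiction.

Fix an exposed $j$. As long as $W_i(j)\le2\e$, the uncovered part of $B_j$ has weight at least $1/3-2\e\ge1/4$. By \eqref{eq:exposed}, the process $\exp(\beta W_i(j)-gi)$, stopped when $W_i(j)$ first exceeds $2\e$, is therefore a submartingale. By \eqref{eq:deficit} for pairs, one step increases $W_i(j)$ by at most $2\e$, so the stopped process never exceeds $e^{4\e\beta}$. Hence
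\[
1\le e^{4\e\beta}\Prob\big(W_h(j)>2\e\big)+e^{2\e\beta-gh}.
\]
The last term is at most $e^{-\e\beta}<1/2$, so $\Prob(W_h(j)>2\e)\ge e^{-4\e\beta}/2$. Summing over $j$ shows that at most $2ke^{4\e\beta}\le N/2$ indices are exposed.

For each of the other $M\ge N/2$ indices, choose $U_j$ violating \eqref{eq:exposed}. Then $M^2\mathcal E\le MN(e^g-1)$.
\end{IEEEproof}

The lower bound counts subsets that belong to only one of the sets, as in the theory of cover-free families \cite{EFF}, and applies the Cauchy--Schwarz inequality to the other subsets.

\begin{lemma}\label{lem:lower}
Let $U_1,\dots,U_M\subset\Omega$ have weights in $[1/4,1]$, and let $\beta,t>0$. If $M\ge70\,\omega n$ and $M\ge36(2+2n/t)^{4t}$, then
\[
(e^{t/4}-1)^2\le32\,\mathcal E\,(e^v-1),\qquad\text{where }v=\sum_{z\in\Omega}\frac{(e^{tw_z}-1)^2}{e^{\beta w_z}-1}.
\]
\end{lemma}

\begin{IEEEproof}
Choose $j\in[M]$ uniformly. Form $T\subset U_j$ by keeping each $z\in U_j$ independently with probability $1-e^{-tw_z}$. Let $D(T)$ be the number of indices $j'$ with $T\subset U_{j'}$, and put $q=\Prob(T\ne\emptyset)\ge1-e^{-t/4}$. We first show that
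\begin{equation}\label{eq:shared}
\Prob\big(T\ne\emptyset,\ D(T)\ge2\big)\ge q/4 .
\end{equation}

Given $j$, put $u=tw(U_j)\le t$. The conditional mean of $(|T|-1)_+$ is at most $u-(1-e^{-u})\le t(1-e^{-u})$. Thus $\E(|T|-1)_+\le tq$, and Markov's inequality gives $\Prob(|T|>1+2t)\le q/2$.

It remains to show that $q'=\Prob(1\le|T|\le1+2t,\ D(T)=1)$ is at most $q/4$. A set $T$ with $D(T)=1$ has $w(T)\le1$, so it is drawn with probability at most
\[
\frac1M\prod_{z\in T}(1-e^{-tw_z})\le\frac{e^t}M\prod_{z\in T}\big(e^{-tw_z}-e^{-2tw_z}\big).
\]
The sum of $e^{-tw}-e^{-2tw}$ over $w=\omega2^{-l}$, $l\ge0$, telescopes to $1-e^{-2t\omega}$. Therefore
\[
q'\le\frac{e^t}{M}\sum_{1\le i\le1+2t}\frac{y^i}{i!},\qquad y=n\min\{1,2t\omega\}.
\]
If $t<1/2$, only $i=1$ occurs and $q\ge t/5$. Then $q'\le2\sqrt e\,t\omega n/M\le t/20\le q/4$. If $t\ge1/2$, then $i\le4t$ and $q>1/9$. With $\zeta=1+n/t$, the sum is at most $\zeta^{4t}e^{n/\zeta}\le\zeta^{4t}e^t$, so $q'\le(2\zeta)^{4t}/M\le1/36\le q/4$. This proves \eqref{eq:shared}.

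Now put $p_T=\prod_{z\in T}(e^{tw_z}-1)$ and $b_T=\prod_{z\in T}(e^{\beta w_z}-1)$. Given $j$, a set $T\subset U_j$ has probability $e^{-tw(U_j)}p_T\le e^{-t/4}p_T$. Write $\sum'$ for a sum over nonempty $T$ with $D(T)\ge2$. By \eqref{eq:shared} and the Cauchy--Schwarz inequality,
\[
\frac{(e^{t/4}-1)^2}{16}\le\Big(\frac1M{\sum}'p_TD(T)\Big)^2\le\Big(\frac1{M^2}{\sum}'b_TD(T)^2\Big)\Big({\sum}'\frac{p_T^2}{b_T}\Big).
\]
Expanding each exponential in $\mathcal E$ as a product gives $M^2\mathcal E=\sum'b_TD(T)(D(T)-1)$. So the first factor on the right is at most $2\mathcal E$. The second is at most $\prod_z\big(1+p_{\{z\}}^2/b_{\{z\}}\big)-1\le e^v-1$.
\end{IEEEproof}

To combine the two bounds, define
\begin{equation}\label{eq:psi}
\psi(u)=\frac{u^2}{2\sinh(u/2)}\le\min\left\{u,\ \frac{24}u,\ 2ue^{-u/4}\right\},\qquad u>0.
\end{equation}
The first two estimates follow from the power series of $\sinh$, and the third from $2\sinh(u/2)\ge u\cosh(u/4)$.

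\begin{proposition}\label{pro:core}
Consider a $(k,\e)$-lossless family of $N$ sets with $k\ge7$ and $\e\le1/500$. Suppose that $\beta\ge1/\e$ satisfies
\begin{equation}\label{eq:beta}
10^4\,\e\sum_{z\in\Omega}\psi(\beta w_z)\le k\beta ,
\end{equation}
and put $t=288\,\e\beta/k$. Then
\[
N<\max\left\{140\,\omega n,\ \ 4ke^{4\e\beta},\ \ 72(2+2n/t)^{4t}\right\}.
\]
\end{proposition}

\begin{IEEEproof}
Suppose not, and let $g=t/32=9\e\beta/k$. Since $t\le\beta/4$, we have $(e^{tw}-1)^2\le t^2w^2e^{\beta w/2}$. Hence $v\le(t/\beta)^2\sum_z\psi(\beta w_z)\le288t/10^4\le g$ by \eqref{eq:beta}. Lemma \ref{lem:lower} applies to the sets given by Lemma \ref{lem:upper}, and yields $(e^{8g}-1)^2\le64(e^g-1)^2$. This is impossible, because $e^{8g}-1>8(e^g-1)$ for $g>0$.
\end{IEEEproof}

\section{Consequences for compressed sensing and membership queries}\label{sec:apps}

\subsection{Algorithms and their guarantees}

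Expander Recovery reconstructs every $\lfloor k/2\rfloor$-sparse vector from a binary lossless $(k,d,\e)$-expander with $\e<1/4$ \cite{JXHC}. Similar conditions for $\ell_1$ minimization and matching pursuits are collected in \cite{BT13}. Theorem \ref{thm:phase} locates the point at which a random sparse matrix meets such a condition. When $d\to\infty$ and $dk/n\to\lambda$, this happens at
\[
n=(1+o(1))\,\frac{k\log(N/k)}{\lambda\,I(\lambda,\e)} .
\]
So in this regime no further analysis of the random graph can improve the sampling theorem obtained from a given expansion hypothesis.

\subsection{One-probe membership schemes}

A one-probe scheme \cite{BMRV} stores any $S\subset[N]$ with $|S|\le k$ in $n$ bits. It answers the query ``is $j\in S$?'' by a randomized procedure that reads one bit and errs with probability at most $\e$.

\begin{corollary}
If $\e\le1/2000$ and $\log(1/\e)\le k\le N$, every one-probe scheme satisfies \eqref{eq:rows}.
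\end{corollary}

\begin{IEEEproof}
Encode the stored bits $b_i$ and the answers by $\pm1$. The mean answer to query $j$ has the form $A_{0j}+\sum_{i=1}^nA_{ij}b_i$, with $\sum_{i=0}^n|A_{ij}|\le1$. Thus $\|Ax\|_1\le\|x\|_1$. Given a $k$-sparse $x$, store $S=\{j:x_j>0\}$ and put $b_0=1$. Then $\|Ax\|_1\ge\langle b,Ax\rangle\ge(1-2\e)\|x\|_1$. Now apply Theorem \ref{thm:all}(a) to $A$, which has $n+1\le2n$ rows.
\end{IEEEproof}

For $k\ge\log(1/\e)$ and $k/\e<N^{1/3}$, this matches the upper bound $O(\e^{-2}k\log N)$ of \cite{BMRV}. It improves their lower bound by a factor of order $\e^{-1}\log(1/\e)$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tail}}

Let $\Sigma=\sum_jr_jP_m(a-j)$ be the sum in Lemma \ref{lem:change}. Since $r_j\le1$, we have $\Sigma\le1$, which is \eqref{eq:Phi}.

The derivative $\mu'(m)$ is the probability that a binomial variable with parameters $s$ and $d/m$ is at least two, so it lies in $[0,1]$. As $\mu(a)\le a\le\mu(n)$, some integer $m\in[a,n]$ has $|\mu(m)-a|\le1/2$. For any such $m$ we have $\sigma^2\le m-\mu(m)\le n-a+1$. Hence
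\begin{equation}\label{eq:ts}
\theta\sigma\le\min\{\sigma,\ n-m\}.
\end{equation}

We need two estimates for the $r_j$. The identity $(n-m-1)r_j=(n-a+j)r_j-(n-a+j+1)r_{j+1}$ telescopes. Also $r_j\ge(1-\theta)^j$ and $(1-\theta)^J\le1/(1+\theta J)$. These give
\begin{equation}\label{eq:rsum}
\sum_{j\ge0}r_j\le\frac{n-m}{n-m-1}\cdot\frac1\theta\quad\text{if }n-m\ge2,
\qquad\qquad
\sum_{j=0}^{J-1}r_j\ge\frac J{1+\theta J}.
\end{equation}

For the upper bound in \eqref{eq:twosided}, use $\Sigma\le1$ when $\theta\sigma<2$. When $\theta\sigma\ge2$, equations \eqref{eq:llt}, \eqref{eq:ts} and \eqref{eq:rsum} give $\Sigma\le C/(\theta\sigma)$.

For the lower bound, first let $\sigma$ exceed a large absolute constant. By \eqref{eq:llt}, $P_m(a-j)\ge c/\sigma$ for $0\le j<J=\lceil\sigma\rceil$, so \eqref{eq:rsum} gives $\Sigma\ge c/(1+\theta\sigma)$. For smaller $\sigma$, Lemma \ref{lem:local} gives $\Sigma\ge P_m(a)\ge c$.

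Finally let $\theta\sigma\to\infty$. Then $\sigma\to\infty$ and $n-m\to\infty$ by \eqref{eq:ts}. The choice $J=\lceil\sqrt{\sigma/\theta}\rceil$ has $J=o(\sigma)$ and $\theta J\to\infty$. By \eqref{eq:llt}, $\sqrt{2\pi}\,\sigma P_m(a-j)$ is at most $1+o(1)$ for all $j$, and equals $1+o(1)$ for $0\le j<J$. So \eqref{eq:rsum} gives $\Sigma=(1+o(1))/(\sqrt{2\pi}\,\theta\sigma)$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:rate}}

Let $a=\lfloor(1-\e)ds\rfloor$. We may assume $a\ge d$, since otherwise the probability is zero. Put $m_0=ds/\xi$ and $m=\lceil m_0\rceil$, so that $a<m_0\le m\le n$. Then
\[
\left[\frac{\binom md}{\binom nd}\right]^s\le\Big(\frac mn\Big)^{ds}\le e^\xi\Big(\frac{m_0}n\Big)^{ds},
\qquad
\log\frac{\binom na}{\binom ma}=\sum_{i=0}^{a-1}\log\frac{n-i}{m-i}\le\int_0^{(1-\e)ds}\log\frac{n-u}{m_0-u}\,du,
\]
because the integrand is positive and increasing. The first claim follows from \eqref{eq:Phi} and \eqref{eq:I}.

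In the stated limit, $\mu(n)/(ds)\to(1-e^{-\lambda})/\lambda>1-\e$, so \eqref{eq:twosided} applies. Its value of $m$ satisfies $ds/m\to\xi$ and $d/m\to0$. The sum above is then a Riemann sum, and $\log\Phi(m)=-ds(I(\lambda,\e)+o(1))$. Finally $\log(1+\theta\sigma)=o(ds)$ by \eqref{eq:ts}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:phase}}

\subsubsection{Part (a)}
Let $h(p)=\Ent(p)/p$ and $\lambda_k=dk/n$. We have $-ph'(p)=-\log(1-p)/p\le1/(1-p)$, and $\kappa$ decreases in $\lambda$. So for $s\le k$,
\[
h(s/N)\le h(k/N)+\frac{\log(k/s)}{1-k/N},\qquad
I(ds/n,\e)\ge I(\lambda_k,\e)+\kappa(\lambda_k,\e)\log(k/s).
\]
By the hypotheses there are constants $q<1$ and $\nu>0$ such that, for large $k$ and all $s\le k$,
\[
\exp\big[h(s/N)-d\,I(ds/n,\e)\big]\le q\,(s/k)^\nu .
\]
Since $\binom Ns\le e^{sh(s/N)}$, Corollary \ref{cor:rate} bounds the failure probability by $5\sum_{s\le k}q^s(s/k)^{\nu s}=O(k^{-\nu})$.

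\subsubsection{Part (b)}
In this proof constants may depend on $\e$ and $\lambda$, and all $o(1)$ terms are uniform in $j$. Write $I=I(\lambda,\e)$.

\emph{Step 1: a convex function.} For $0\le t\le1$ define
\[
F(t)=t\log\frac\xi\lambda-\int_0^{(1-e^{-\xi t})/\xi}\log\frac{1/\lambda-v}{1/\xi-v}\,dv .
\]
Then $F(0)=0$ and $F(1)=I$. With $y=e^{-\xi t}$ and $b=\xi/\lambda-1>0$,
\[
F''(t)=\xi y\left[\log\Big(1+\frac by\Big)-\frac b{b+y}\right]>0 .
\]
Hence there is $\nu>0$ with
\begin{equation}\label{eq:convex}
F(t)\le tI-\nu\min\{t,1-t\}.
\end{equation}
Put $K=\log(6\xi/\lambda)$ and choose $\eta>0$ with $\eta^2/50+2K\eta\le\nu$. For a small fixed $\gamma'>0$ let
\[
\tau=\max\{\gamma',\ e^{1-\eta^2d/100}\},\qquad \tau_j=\max\big\{\tau,\ \min\{j/k,1-j/k\}\big\}.
\]
Let $f=\max_{|S|=k}(dk-|\G(S)|)$. It suffices to show that $f\ge(\e-C\sqrt\tau)dk$ with probability tending to one, with $C$ independent of $\gamma'$. We may assume $\tau\le1$. Then
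\begin{equation}\label{eq:binom}
\binom kj\le(e/\tau_j)^{\tau_jk}\le\exp(\eta^2\tau_jdk/100).
\end{equation}

\emph{Step 2: a planted distribution.} Let $m=\lceil dk/\xi\rceil$. Define a law $Q$ on $k$ columns by choosing $m$ of the $n$ rows uniformly, and then drawing the supports independently and uniformly inside these rows. The density of a set $J$ of columns under $Q$, relative to Definition \ref{def:model}, is
\begin{equation}\label{eq:density}
L(J)=\left[\frac{\binom nd}{\binom md}\right]^{|J|}\ \prod_{i=0}^{|\G(J)|-1}\frac{m-i}{n-i}.
\end{equation}
Put $\mu_j=m[1-(1-d/m)^j]$. Call a set $S$ of $k$ columns \emph{typical} if
\[
\big||\G(J)|-\mu_{|J|}\big|\le2\eta\,\tau_{|J|}\,dk\qquad\text{for all }J\subset S .
\]
We claim that $Q(S\text{ is typical})\to1$.

Fix the $m$ rows and an order of the columns, and reveal the nonzeros one at a time. Suppose $V$ of these rows are still empty and $i$ nonzeros of the current column have been revealed. After the next step the expected number of empty rows is $V(1-1/(m-i))$. So $V$ divided by the running product of these factors is a martingale. The product is always at least $(1-d/m)^k$, which tends to $e^{-\xi}>1/5$. The increments are therefore at most $5$ in absolute value. After the columns of $J$ have been revealed, the martingale equals
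\[
X(J)=(m-|\G(J)|)(1-d/m)^{-|J|}.
\]

Let $|J|=j$, and order the columns with $J$ first. Compare $X(J)$ with $X(\emptyset)=m$ if $j\le k/2$, and with $X(S)$ otherwise. At most $\tau_jdk$ steps separate the two values. By Azuma's inequality they differ by more than $\eta\tau_jdk$ with probability at most $2\exp(-\eta^2\tau_jdk/50)$. By \eqref{eq:binom}, the sum of these probabilities over all $J$ is at most $2(k+1)\exp(-\eta^2\gamma'dk/100)\to0$. Azuma's inequality also gives $|X(S)-m|\le\eta\tau dk$ with probability tending to one. The claim follows because $\big||\G(J)|-\mu_j\big|\le|X(J)-m|$.

\emph{Step 3: the second moment.} The numbers $\log((n-i)/(m-i))$ are nonnegative for $i<m$, and at most $K$ for $i\le\mu_k$. Also $\mu_j/(dk)=(1-e^{-\xi j/k})/\xi+o(1)$. So by \eqref{eq:density}, a $j$-subset $J$ of a typical set satisfies
\begin{equation}\label{eq:Lj}
L(J)\le L_j:=\exp\big[dk\big(F(j/k)+2K\eta\tau_j+o(1)\big)\big].
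\end{equation}
In the original random matrix define
\[
Z=\binom Nk^{-1}\sum_{|S|=k}L(S)\,\mathbf 1\{S\text{ is typical}\}.
\]
Then $\E Z=Q(S\text{ is typical})\to1$. Given the columns of $S$, the conditional mean of $L(S')$ is $L(S\cap S')$. Two independent uniform $k$-subsets of $[N]$ meet in $j$ elements with probability at most $\binom kj^2/\binom Nj$. Dropping the indicator of $S'$ therefore gives
\[
\E Z^2\le\sum_{j=0}^k\binom kj^2\binom Nj^{-1}L_j .
\]
Stirling's formula and the concavity of $\Ent$ give $\log\binom Nj\ge dk(Rj/k-o(1))$. Put $t=j/k$. By \eqref{eq:convex}, \eqref{eq:binom} and \eqref{eq:Lj}, the logarithm of the $j$th term, divided by $dk$, is at most
\[
-t(R-I)+\nu\tau_j-\nu\min\{t,1-t\}+o(1)\le\nu\tau+o(1).
\]
Hence $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge e^{-2\nu\tau dk}$ for large $k$. If $Z>0$ then a typical set exists, and $\mu_k=(1-\e+o(1))dk$. So for large $k$,
\begin{equation}\label{eq:weak}
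\Prob\big(f\ge(\e-3\eta\tau)dk\big)\ge e^{-2\nu\tau dk}.
\end{equation}

\emph{Step 4: concentration.} We use the following case of McDiarmid's inequality \cite{McD}. Let $f\ge0$ be a function of independent uniform permutations that changes by at most one when two entries of a permutation are exchanged. Suppose that whenever $f=u$, some set of at most $2u$ entries forces $f\ge u$. Then, for a median $f_0$ and all $r>0$,
\[
\Prob(|f-f_0|\ge r)\le4\exp\big(-cr^2/(f_0+r)\big).
\]
Generate each support as the first $d$ entries of a uniform permutation of $[n]$. An exchange moves at most one nonzero, so it changes our $f$ by at most one. If $S$ attains $f=u$, then at most $2u$ nonzeros of $S$ share their row with another nonzero of $S$, and these force $f\ge u$. So the inequality applies, and $f_0\le dk$.

Take $r=C'\sqrt\tau\,dk$ with $C'$ a large constant. We may assume $r\le dk$, since otherwise there is nothing to prove. Then $\Prob(|f-f_0|\ge r)\le4e^{-3\nu\tau dk}$. Comparing with \eqref{eq:weak} gives $f_0\ge(\e-3\eta\tau)dk-r$ for large $k$. Thus $f\ge f_0-r\ge(\e-C\sqrt\tau)dk$ with probability tending to one, which proves (b).

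\subsubsection{The case $d\to\infty$}
If $R<I(\lambda,\e)$, add independent columns if necessary so that $N\ge2k$. This does not change $R$, and (a) applies. If $R>I(\lambda,\e)$, continuity gives $\e'\in(\e,1/2)$ with $R\ge I(\lambda,\e')$. Apply (b) with $\e'$ and $\gamma=(\e'-\e)/2$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:all}}

The hypotheses give $k\ge7$ and $\log(k/\e)\le2k$.

\subsubsection{Part (a)}
Lemma \ref{lem:round} gives a $(k,\e')$-lossless family with $\e'=2\e$ and $\omega=1$. By \eqref{eq:psi}, splitting the sum at $u=5$, we have $\sum_{l\ge0}\psi(\beta2^{-l})\le20$ for every $\beta>0$. So \eqref{eq:beta} holds, with $\e'$ in place of $\e$, for
\[
\beta=\max\{1/\e',\ 2\cdot10^5\,\e'n/k\}.
\]
The corresponding $t=288\e'\beta/k$ satisfies $n/t\le k^2/\e^2$. Therefore $4t\log(2+2n/t)\le Ctk\le C\e'\beta$. By Proposition \ref{pro:core}, either $N<140n$ or
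\[
\log(eN/k)\le C\e'\beta\le C\max\{1,\ \e^2n/k\}.
\]
If $N<140n$, or if the maximum is $\e^2n/k$, then \eqref{eq:rows} holds. Otherwise $N\le Ck$. In that case \eqref{eq:rows} holds because any $k$ columns are linearly independent, so that $n\ge k$.

\subsubsection{Part (b)}
Two columns share at most $2\e d$ rows. Since $n<N$, some two columns share a row. Hence $\e d\ge1/2$ and $d\ge500$.

First suppose $\Lambda>k/\e$, and let $r=\lfloor2\e d\rfloor+1\le4\e d$. No $r$ rows lie in the supports of two different columns, so $N\le\binom nr/\binom dr\le(en/d)^r$. Since $n/d=\Lambda k/\e<\Lambda^2$, this gives \eqref{eq:degree}.

Now suppose $\Lambda\le k/\e$. Regard the expander as a lossless family with $\omega=1/d$, and take
\[
\beta=ud,\qquad u=4\log\big(2\cdot10^4(2+\Lambda)\big).
\]
Then $\beta\ge1/\e$. Condition \eqref{eq:beta} reads $10^4\Lambda\psi(u)\le u$, which holds by the third estimate in \eqref{eq:psi}. Also $n/t\le\Lambda k^2/\e^2\le(k/\e)^3$, so again $4t\log(2+2n/t)\le C\e\beta$. Since $140\,\omega n<N$, Proposition \ref{pro:core} gives
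\[
\log(eN/k)\le C\e\beta\le C\e d\log(2+\Lambda),
\]
which is \eqref{eq:degree}. \hfill$\blacksquare$

\section{Appendix: evaluation of the dyadic bound}

Let $s$ be a power of two. Apart from the term $3s\log(5d)$, the exponent in \cite[Theorem 1.6]{BT13} is $\sum_i\frac s{2i}\Psi_n(a_{2i},a_i)$, summed over $i=1,2,4,\dots,s/2$, where
\[
\Psi_n(x,y)=y\,\Ent\Big(\frac{x-y}y\Big)+(n-y)\,\Ent\Big(\frac{x-y}{n-y}\Big)-n\,\Ent\Big(\frac yn\Big).
\]
Here $a_1=d$, $a_s=a$, and $a_{2i}^3-2a_ia_{2i}^2+2a_i^2a_{2i}-a_i^2a_{4i}=0$.

The cubic equations say that $(2a_i-a_{2i})/a_i^2$ does not depend on $i$. Calling this value $1/m$ gives $a_i=m[1-(1-d/m)^i]$. Thus $\mu(m)=a$, and substitution gives $\Psi_m(a_{2i},a_i)=0$. Put $G(y)=n\Ent(y/n)-m\Ent(y/m)$. Expanding the entropies gives $\Psi_n(x,y)-\Psi_m(x,y)=G(x)-2G(y)$. The dyadic sum therefore telescopes to $G(a)-sG(d)$. This is $\log\Phi(m)$ with each binomial coefficient replaced by its entropy approximation.

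\end{document}
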